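# Exact fluctuations and an optimal uncertainty relation for entropy estimators in semi-Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waiting times between visible events give access to the entropy production of partially accessible systems, but any estimate from a trajectory of length $T$ fluctuates. These fluctuations have so far been constrained by a one-parameter bound on their rate function. We determine the asymptotic variance $V/T$ of the histogram estimator exactly and show that no model-free estimator can beat its continuous-time limit. We then derive the optimal lower bound on $V$ at given entropy production rate $\sigma$ and event rate. In continuous time, this bound implies $V\ge 8\sigma$, and it grows exponentially with the entropy production per event. We also reduce the lower tail of the rate function exactly to a variational problem whose dimension does not depend on the number of bins, and we bound it in terms of $\sigma$ alone. In the upper tail, the continuous-time rate function vanishes identically. The results allow for odd states and do not require direction-time independence.

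## I. Introduction

Large deviation theory [1,2] describes how time-averaged observables fluctuate in long measurements and is a standard tool of stochastic thermodynamics [3]. If only a few transitions of a Markov network are visible, these transitions and the times between them form a semi-Markov process. Its states are odd under time reversal, and it generally lacks direction-time independence (DTI). The irreversibility $\sigma_{\rm WTD}$ of this process bounds the entropy production of the network from below [4,5]. The large deviations of occupation times and fluxes in semi-Markov processes are well understood [6–8].

Less is known about the error made when entropy production is inferred from data. For waiting-time histograms, it has been explored in simulations [9]. There is an order-of-magnitude estimate for Langevin dynamics [10], and there are limit theorems for estimators based on hitting times [11]. The thermodynamic uncertainty relation [12,13] and recent concentration inequalities [14] concern currents with prescribed weights, whereas an entropy estimator must learn its weights from the data. Recent minimax bounds [15] address classification, stationary distributions and the means of given observables.

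The closest work is that of Maier, Fritz and Seifert [16]. They obtain the rate function of the empirical kernel without DTI and express the rate function of the empirical entropy production as its contraction. They bound this contraction by rescaling time, which yields a lower bound on the variance. In their simulations, the bound exceeds the sampled rate function by a factor of about 30.

Our first aim is to replace this variance bound by the exact value and to find the smallest variance compatible with a given dissipation. Our second aim is to carry out the contraction. The general statistical tools we use are standard [17–20]. The new results are the uncertainty relation, the solution of the contraction and the universal tail bounds, together with the explicit variance on which the first of these rests.

Section II introduces the estimator and a decomposition adapted to time reversal. Section III treats the variance and Sec. IV the large deviations. We conclude in Sec. V. Longer proofs are given in the appendices.

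## II. Semi-Markov processes and empirical entropy production

### A. Setup

Let $\psi_{I\to J}(t)$ be the probability density that event $I$ is followed by event $J$ after a time $t>0$. Time reversal maps $I$ to $\tilde I$, which may or may not equal $I$. Discrete waiting times are included by reading $dt$ as a counting measure. We call a kernel *admissible* if it meets three conditions.

1. There are finitely many states, and the embedded Markov chain is irreducible.
2. The functions $\psi_{I\to J}$ and $\psi_{\tilde J\to\tilde I}$ have the same support, on which the logarithm of their ratio is bounded.
3. For some $\xi\in(0,\infty]$, the sum $\sum_{IJ}\int dt\,e^{zt}\psi_{I\to J}(t)$ is finite for $z<\xi$ and diverges as $z\uparrow\xi$.

Every finite irreducible Markov network with bidirectional links, observed on some of these links, yields an admissible kernel (Appendix A).

Trajectories start with an event at time zero. We write $\nu_I$ for the stationary rate of event $I$, $\kappa=\sum_I\nu_I$ for the total event rate, and $Q_{IJ}(t)=\nu_I\psi_{I\to J}(t)$. The quantity to be estimated is [4,5]

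$$
\sigma_{\rm WTD}=\sum_{IJ}\int dt\,Q_{IJ}(t)\ln\frac{\psi_{I\to J}(t)}{\psi_{\tilde J\to\tilde I}(t)} .\tag{1}
$$

### B. Channels and the histogram estimator

A *binning* divides the time axis into finitely many intervals $B$, the last of which is unbounded. As in Ref. [16], we call $e=(I,J,B)$ a channel. It has probability $p_e=\int_B dt\,\psi_{I\to J}(t)$, mean duration $\bar t_e$, flux $q_e=\nu_Ip_e$ and reverse $\tilde e=(\tilde J,\tilde I,B)$. Channels with $p_e=0$ are omitted. In sums over $e$, the letters $I$ and $J$ denote the initial and final state of $e$.

The same notation covers continuous time. There $e=(I,J,t)$, $p_e=\psi_{I\to J}(t)$, $\bar t_e=t$, and $\sum_e$ includes the time integral. *Refinement* means a nested sequence of binnings whose widths tend to zero and whose cutoffs tend to infinity.

A general flux $r\ge0$ has departure rates $\mu_I=\sum_{e\text{ from }I}r_e$. It is *balanced* if these equal the arrival rates. Its entropy production is

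$$
\Sigma(r)=\sum_e r_e\ln\frac{r_e/\mu_I}{r_{\tilde e}/\mu_{\tilde J}},\tag{2}
$$

which we set to $+\infty$ if $r_e>0=r_{\tilde e}$ for some $e$. Let $\tilde r_e=r_{\tilde e}$, $\tilde\mu_I=\mu_{\tilde I}$ and $D(r\|\tilde r)=\sum_e r_e\ln(r_e/\tilde r_e)$. For a balanced flux,

$$
\Sigma(r)=D(r\|\tilde r)-D(\mu\|\tilde\mu).\tag{3}
$$

The second term is due to odd states and makes $\Sigma$ nonconvex in general.

If $n_e$ passages through channel $e$ are completed by time $T$, the histogram estimator is $\hat\sigma=\Sigma(\hat q)$ with $\hat q_e=n_e/T$. Its limit $\sigma=\Sigma(q)$ is at most $\sigma_{\rm WTD}$, with equality in continuous time. We assume $\sigma>0$.

### C. Interpolating between forward and reversed dynamics

We split fluxes and rates into their even and odd parts,

$$
S_e=\frac{q_e+\tilde q_e}{2},\quad x_e=\frac{q_e-\tilde q_e}{q_e+\tilde q_e},\quad
S_I=\frac{\nu_I+\tilde\nu_I}{2},\quad x_I=\frac{\nu_I-\tilde\nu_I}{\nu_I+\tilde\nu_I}.\tag{4}
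$$

For a function $\phi$ on $(-1,1)$, we define

$$
[\![\phi]\!]=\sum_eS_e\,\phi(x_e)-\sum_IS_I\,\phi(x_I).\tag{5}
$$

This bracket vanishes for odd $\phi$. Since $q$ is balanced, $S_I$ is the sum of $S_e$ over the channels leaving $I$, and $x_I$ is the corresponding weighted mean of $x_e$. Jensen's inequality therefore gives $[\![\phi]\!]\ge0$ for convex $\phi$.

Equation (3) now reads $\sigma=[\![f]\!]$ with $f(x)=2x\operatorname{artanh}x$. The balanced flux $q^\theta_e=S_e(1+\theta x_e)$ interpolates between $q$ at $\theta=1$ and $\tilde q$ at $\theta=-1$. It is an analog of the continuous time reversal introduced for Langevin dynamics by Dechant and Sasa [21]. Expanding $f$ gives

$$
\Sigma(q^\theta)=\sum_{k\ge1}w_k\theta^{2k},\qquad w_k=\frac{2[\![x^{2k}]\!]}{2k-1}\ge0,\qquad\sum_k w_k=\sigma.\tag{6}
$$

All coefficients are nonnegative despite the subtraction in Eq. (3). This is what allows us to treat odd states.

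## III. Variance of entropy estimators

### A. Exact variance

Let $a_e=\ln(q_e/\tilde q_e)$, $b_I=\ln(\nu_I/\tilde\nu_I)$ and $\gamma(y)=y+1-e^{-y}$. The gradient of Eq. (3) at $q$ is

$$
g_e=\gamma(a_e)-\gamma(b_I),\qquad\text{with}\qquad\sum_eq_eg_e=\sigma.\tag{7}
$$

The dependence of the stationary distribution on the kernel, which obstructs a direct calculation in Ref. [16], enters only through the linear system

$$
h_I-\sum_{e\text{ from }I}p_eh_J=\sum_{e\text{ from }I}p_e\,(g_e-\sigma\bar t_e).\tag{8}
$$

The right-hand side has zero $\nu$-weighted sum, so a solution exists and is unique up to a constant. For a single visible link with states $\pm$, the difference $h_+-h_-$ is the right-hand side for $I=+$ divided by the transition probability $p_{+-}$. We define

$$
\eta_{IJ}(t)=g_e-\sigma t+h_J-h_I,\qquad V=\sum_{IJ}\int dt\,Q_{IJ}(t)\,\eta_{IJ}(t)^2,\tag{9}
$$

where $e$ is the channel that contains $(I,J,t)$. By Eq. (8), $\eta$ has zero mean given $I$. The continuous-time value of $V$ is denoted by $V_{\rm WTD}$.

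**Result 1.**

(a) For every binning, $\sqrt T(\hat\sigma-\sigma)$ converges in distribution to a centered Gaussian with variance $V$. Under refinement, $V\to V_{\rm WTD}$.

(b) For any estimator $\hat s$ based on the trajectory up to time $T$ and any $\delta>0$,

$$
\liminf_{T\to\infty}\ \sup_{|\psi'/\psi-1|\le\delta}T\,\big\langle(\hat s-\sigma'_{\rm WTD})^2\big\rangle'\ \ge\ V_{\rm WTD},\tag{10}
$$

where primes refer to the kernel $\psi'$.

(c) Suppose that $\ln[\psi_{I\to J}(t)/\psi_{\tilde J\to\tilde I}(t)]$ is Lipschitz in $t$, as it is for every network of Sec. II A. Then there is an explicit estimator for which $\sqrt T(\hat s-\sigma_{\rm WTD})$ converges to a centered Gaussian with variance $V_{\rm WTD}$.

The proof is in Appendix B. Variance refers throughout to the limiting Gaussian, because empty bins can make $\hat\sigma$ infinite at any finite $T$.

### B. An optimal uncertainty relation

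Let $\delta Q$ be any signed balanced flux with rates $\delta\nu_I$. In $\sum\int\delta Q\,\eta$, the terms with $h$ cancel by balance. Since $\eta$ has zero mean given $I$, we may also subtract $Q\,\delta\nu_I/\nu_I$ from $\delta Q$. The Cauchy–Schwarz inequality then yields

$$
V\ge\frac{\left[\sum_{IJ}\int dt\,\delta Q\,(g-\sigma t)\right]^2}{\sum_{IJ}\int dt\,\delta Q^2/Q-\sum_I\delta\nu_I^2/\nu_I}.\tag{11}
$$

For smooth kernels in continuous time, rescaling time corresponds to $\delta Q=2Q+t\,\partial_tQ$. This choice reproduces the bound of Ref. [16],

$$
V_{\rm WTD}\ge\sigma_{\rm WTD}^2\Big/\Big[\sum_{IJ}\nu_I\int dt\,\frac{(t\,\partial_t\psi_{I\to J})^2}{\psi_{I\to J}}-\kappa\Big].\tag{12}
$$

We instead choose $\delta Q=Q\,(1-e^{-a_e})$, whose channel fluxes are $q_e-\tilde q_e$. The denominator of Eq. (11) becomes

$$
X=\sum_e\frac{(q_e-\tilde q_e)^2}{q_e}-\sum_I\frac{(\nu_I-\tilde\nu_I)^2}{\nu_I}=[\![F]\!],\qquad F(x)=\frac{4x^2}{1-x^2}.
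$$

For the numerator, we use

$$
\sum_e(q_e-\tilde q_e)\gamma(a_e)=2D(q\|\tilde q)+\sum_e\frac{(q_e-\tilde q_e)^2}{q_e}
$$

and the same identity for $\nu$. This gives

$$
V\ge\frac{[(2-\tau)\sigma+X]^2}{X},\qquad\tau=\max\Big\{0,\ \sum_eq_e(\bar t_e-\bar t_{\tilde e})\Big\}.\tag{13}
$$

The number $\tau$ measures the time asymmetry that the bins fail to resolve. It vanishes in continuous time and is always less than one, since $\sum_eq_e\bar t_e=1$.

Define $A>0$ by $\sigma=\kappa A\tanh(A/2)$, a parametrization familiar from uncertainty relations based on fluctuation theorems [22]. Appendix C proves that

$$
X\ge4\kappa\sinh^2(A/2)\ge2\sigma.\tag{14}
$$

The bound (13) increases with $X$ for $X\ge2\sigma$. We thus obtain our central result.

**Result 2.** For every admissible kernel and every binning,

$$
V\ge\kappa\left[2\sinh\frac A2+\Big(1-\frac\tau2\Big)\frac{A}{\cosh(A/2)}\right]^2\ge\frac{(4-\tau)^2}{2}\,\sigma>\frac92\,\sigma.\tag{15}
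$$

In continuous time,

$$
\boxed{\,V_{\rm WTD}\ge\kappa\left[2\sinh\frac A2+\frac{A}{\cosh(A/2)}\right]^2\ge8\,\sigma_{\rm WTD}\,}\tag{16}
$$

The first inequality in (16) is attained for every pair $(\sigma_{\rm WTD},\kappa)$, and the constant 8 is optimal.

By Eq. (10), this relation constrains every estimator. The constant 8 is four times the one that the thermodynamic uncertainty relation gives for the stochastic entropy production of a Markov network with known rates. Far from equilibrium, the bound grows as $\kappa\,e^{\sigma/\kappa}$.

### C. Saturation on a ring

To prove the optimality claims, consider three even states on a ring with $\psi_{I\to I\pm1}(t)=p_\pm\,\omega(t)$ and $p_+/p_-=e^A$. The waiting-time distribution $\omega$ has mean $1/\kappa$ and coefficient of variation $c$. Here $b=h=0$, $\sigma=\kappa A\tanh(A/2)$ and $\eta=\gamma(\pm A)-\sigma t$. Equation (9) gives

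$$
V=\kappa\left[2\sinh\frac A2+\frac{A}{\cosh(A/2)}\right]^2+c^2\,\frac{\sigma^2}{\kappa}.\tag{17}
$$

A fixed waiting time, $c=0$, saturates Eq. (16). For any fixed $c$, we have $V/\sigma\to8$ as $A\to0$.

For exponential waiting times, the earlier bound (12) equals $\sigma^2/\kappa$, which is just the second term of Eq. (17). It falls short of $V$ by a factor that diverges as $16/A^2$ for weak driving and as $e^A/A^2$ for strong driving.

## IV. Large deviations of entropy estimators

### A. The contraction and its exact lower tail

Let $p_e(z)=\int_Bdt\,e^{zt}\psi_{I\to J}(t)$, or $p_e(z)=e^{zt}\psi_{I\to J}(t)$ in continuous time. For a balanced flux, we define

$$
\mathcal J(r)=\sup_{z<\xi}\Big[z+\sum_er_e\ln\frac{r_e}{\mu_I\,p_e(z)}\Big],\tag{18}
$$

and we set $\mathcal J=\infty$ otherwise. For every binning, $\hat q$ obeys a large deviation principle with this convex rate function. This is a finite-dimensional counterpart of the results in Refs. [7,8], and Appendix A gives a short proof. The variable $z$ accounts for the fixed duration of the trajectory. In continuous time, Eq. (18) reduces to the functional of Ref. [16] when $\sum_er_e\bar t_e=1$.

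The contraction for the lower tail is

$$
\mathcal I(s)=\inf\{\mathcal J(r):\ \mu_I>0\text{ for all }I,\ \Sigma(r)\le s\}.\tag{19}
$$

**Result 3.** Let $0<s<\sigma$. For every binning,

$$
\lim_{T\to\infty}T^{-1}\ln P(\hat\sigma\le s)=-\mathcal I(s).
$$

Under refinement, $\mathcal I(s)$ increases to its continuous-time value. For every binning and in continuous time,

$$
\mathcal I(s)=\inf_{\mu>0}\ \sup_{\lambda>0,\ z<\xi,\ u,\ v}\Big\{z-\lambda\big[s+D(\mu\|\tilde\mu)\big]+\sum_I\mu_I(1+u_I+v_I)-\sum_e\alpha_e\,e^{-\lambda\gamma(y_e)}\Big\}.\tag{20}
$$

Here $\alpha_e=\mu_I\,p_e(z)\,e^{u_I+v_J}$, and $y_e$ is the unique solution of

$$
y_e+2\lambda\,(y_e+\sinh y_e)=\ln(\alpha_e/\alpha_{\tilde e}).\tag{21}
$$

The proof is in Appendix D. For $n$ states, Eq. (20) has $n$ outer and $2n+2$ inner variables, and the inner maximization is concave. The whole dependence on waiting times is resolved by the scalar equation (21), however many bins are used.

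### B. A universal bound on the lower tail

A change of measure due to Bahadur [20] turns bounds on the contraction into bounds for general estimators. Let $\psi'$ be admissible with bounded $\ln(\psi'/\psi)$ and continuous-time flux $q'$. Consider the log-likelihood ratio of all steps up to the first event after $T$. Under $\psi'$, this ratio divided by $T$ converges in probability to $\mathcal J(q')$. Hence any events $E_T$ whose probability under $\psi'$ tends to one satisfy

$$
\liminf_{T\to\infty}T^{-1}\ln P(E_T)\ge-\mathcal J(q').\tag{22}
$$

We call an estimator *consistent* if it converges in probability to $\sigma_{\rm WTD}$ for every admissible kernel.

In continuous time, $q^\theta$ has unit total duration and is therefore the flux of an admissible kernel. For $0<\theta\le1$, expanding the even part of the bracket gives

$$
\mathcal J(q^\theta)=\Big[\!\!\Big[(1+\theta x)\ln\frac{1+\theta x}{1+x}\Big]\!\!\Big]=\frac12\sum_kw_k\Big[1-\theta-\frac{1-\theta^{2k}}{2k}\Big].\tag{23}
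$$

Choose $\theta$ such that $\Sigma(q^\theta)=s$. We have

$$
\frac{1-\theta^{2k}}{2k}=\int_\theta^1u^{2k-1}du\ \ge\ \theta^{2k-2}\,\frac{1-\theta^2}{2}.
$$

Together with Eq. (6), this yields $4\mathcal J(q^\theta)\le2\sigma+s-2\sigma\theta-s/\theta^2$. The inequality of arithmetic and geometric means gives $2\sigma\theta+s/\theta^2\ge3\sigma^{2/3}s^{1/3}$.

**Result 4.** For $0<s<\sigma_{\rm WTD}$, at every binning and in continuous time,

$$
\mathcal I(s)\le\frac14\Big(2\sigma_{\rm WTD}+s-3\,\sigma_{\rm WTD}^{2/3}\,s^{1/3}\Big).\tag{24}
$$

The right-hand side also bounds $\limsup_{T\to\infty}[-T^{-1}\ln P(\hat s\le s)]$ for every consistent estimator.

The binned case follows because binning can only decrease $\mathcal J$ and $\Sigma$, by the log-sum inequality. The last statement follows from Eq. (22) by letting $\Sigma(q^\theta)\uparrow s$.

The ring with a fixed waiting time shows how tight this bound is. Its states are even, so the problem (19) is convex and has a rotation-invariant solution. Thus

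$$
\mathcal I(s)=\frac\kappa2\sum_\pm(1\pm\hat x)\ln\frac{1\pm\hat x}{1\pm x},\qquad x=\tanh\frac A2,\quad s=\kappa f(\hat x),\quad 0<\hat x<x.\tag{25}
$$

As $s\to0$, this tends to $\kappa\ln\cosh(A/2)$, whose ratio to $\sigma$ approaches $1/2$ for large $A$. The bound (24) is therefore sharp at $s\to0$. For small $A$, Eq. (25) becomes $(\sqrt\sigma-\sqrt s)^2/4$, which is at least half of the right-hand side of (24). No bound that depends only on $\sigma$ and $s$ can thus improve on (24) by more than a factor of two.

### C. Collapse of the upper tail

Let $e=(I,J,B)\ne\tilde e$ be a channel that is not the only one from $I$ to $J$. Multiply the kernel on $e$ by $\epsilon\in(0,1]$, and on all other channels leaving $I$ by $(1-\epsilon p_e)/(1-p_e)$. The new kernel is admissible, and its flux obeys

$$
\mathcal J(q')\le-\nu'_I\ln(1-p_e).\tag{26}
$$

As $\epsilon\to0$, the chain remains irreducible and the term of $\tilde e$ in Eq. (2) diverges like $\ln(1/\epsilon)$. The entropy production therefore takes every value above $\sigma$.

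For Lebesgue densities, we can choose $B$ with arbitrarily small $p_e$. The rate $\nu'_I$ stays bounded, since it is at most the inverse mean waiting time after $I$. Equation (22) then gives the following result.

**Result 5.**

(a) For every binning, every such channel and every $s$,

$$
\liminf_{T\to\infty}T^{-1}\ln P(\hat\sigma>s)\ge\nu_I^0\ln(1-p_e),
$$

where $\nu_I^0$ is the value of $\nu_I'$ at $\epsilon=0$. For a rare channel, the right-hand side is approximately $-q_e$.

(b) For Lebesgue densities in continuous time, $\inf\{\mathcal J(r):\Sigma(r)=s\}=0$ for all $s\ge\sigma_{\rm WTD}$. Every consistent estimator satisfies $P(\hat s>s)=e^{-o(T)}$ for all such $s$.

The mechanism is the sensitivity of relative entropy to rare events, which is known to give plug-in estimators an infinite bias [23]. It means that the continuous-time contraction has no quadratic minimum, so its curvature cannot define a variance. The inequality (12) of Ref. [16] nevertheless remains true in the sense of Result 1.

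In practice, terms with empty reverse bins are often discarded [9]. This changes neither the Gaussian limit nor the lower bounds on probabilities derived from Eq. (22), because all bins are eventually occupied under an admissible kernel. The exact decay rate in Result 3 refers to the convention of Eq. (2).

## V. Conclusion and outlook

We have obtained the exact asymptotic variance of the waiting-time entropy estimator and the optimal lower bound on it at given dissipation and event rate. In continuous time, this variance limits all model-free estimators, and it is attainable for partially accessible Markov networks. We have solved the contraction below the mean up to a finite-dimensional optimization. Above the mean, the continuous-time rate function is zero.

Several questions remain. At a fixed binning, we have bounded the upper tail but not computed it. The optimal form of the bound (24) is known only up to a factor of two. Our limits apply to estimators that must cope with general semi-Markov kernels, and knowledge of the hidden network may allow smaller errors. Finally, all results are asymptotic in $T$ and assume time-independent driving.

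## Appendix A: Admissibility and rate function of the flux

*Markov networks.* Let $W$ be the generator with the visible off-diagonal entries removed, and let $I=(i\to j)$ and $J=(k\to l)$. Then $\psi_{I\to J}(t)$ and $\psi_{\tilde J\to\tilde I}(t)$ are constant multiples of the entries of $e^{tW}$ from $j$ to $k$ and from $k$ to $j$. Both vanish unless $j$ and $k$ lie in the same component of the hidden graph.

Within a component, both are analytic, are positive for $t>0$, and start as $t^d$, where $d$ is the distance between $j$ and $k$. By the Perron–Frobenius theorem, both decay with the same exponential rate, and their logarithmic derivatives have the same limit. Their log ratio is thus bounded and Lipschitz. The slowest decay rate is $\xi$, and irreducibility is inherited from the network.

*Large deviation principle.* Let $e_n$ and $t_n$ be the channel and duration of step $n$. Let $N$ be the number of steps completed by time $T$.

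For $\chi\in\mathbb R^{\{e\}}$, consider the matrix with entries $\sum_{e:I\to J}e^{\chi_e}p_e(z)$. Its Perron root is analytic, has a positive derivative in $z$, and runs from $0$ to $\infty$ as $z$ runs from $-\infty$ to $\xi$. It therefore equals one at a unique $z=z(\chi)$, which is smooth in $\chi$. With the right Perron vector $R$, the kernel $\psi^*=\psi\,e^{\chi_e+zt}R_J/R_I$ is normalized.

Changing measure up to the stopping time $N+1$ shows that $\langle e^{T\chi\cdot\hat q}\rangle$ equals $e^{-zT}\langle e^{-zO}\rangle^*$ up to bounded factors. Here $O\le t_{N+1}$ is the time from $T$ to the next event. Since $\langle N\rangle^*=O(T)$, Wald's identity gives

$$
\langle e^{-zO}\rangle^*\le1+\Big\langle\sum_{n\le N+1}e^{-zt_n}\Big\rangle^*=O(T),\qquad
\langle O\rangle^*\le\Big(\Big\langle\sum_{n\le N+1}t_n^2\Big\rangle^*\Big)^{1/2}=O(\sqrt T).
$$

By Jensen's inequality, the second estimate implies $\ln\langle e^{-zO}\rangle^*\ge-O(\sqrt T)$. Hence $T^{-1}\ln\langle e^{T\chi\cdot\hat q}\rangle\to-z(\chi)$.

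The Gärtner–Ellis theorem [2] now gives a large deviation principle with rate function $\sup_\chi[\chi\cdot r+z(\chi)]$, whose sublevel sets are compact. The pairs $(\chi,z(\chi))$ are exactly those of the form

$$
\chi_e=\ln[p'_e/p_e(z)]+u_I-u_J,
$$

with $z<\xi$, arbitrary $u$, and positive normalized channel probabilities $p'$. The supremum over $u$ enforces balance. The supremum over $p'$ is approached as $p'_e\to r_e/\mu_I$, which gives Eq. (18).

## Appendix B: Proof of Result 1

### 1. Gaussian limit

Let $\phi$ be a square-integrable function of one step, with $\bar\phi=\sum\int Q\phi$ and $\|\phi\|^2=\sum\int Q\phi^2$. Solve Eq. (8) with $(\phi,\bar\phi)$ in place of $(g,\sigma)$, and define $\eta^\phi$ as in Eq. (9). Telescoping gives

$$
\sum_{n\le N}\phi_n-T\bar\phi=\sum_{n\le N}\eta^\phi_n+\|\phi\|\,O_P(T^{1/4}).\tag{B1}
$$

The remainder contains two values of $h$ and the time since the last event. The fourth moment of that time is at most $\langle\sum_{n\le N+1}t_n^4\rangle=O(T)$.

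The $\eta_n^\phi$ are martingale differences with $\|\eta^\phi\|\le C\|\phi\|$. Since $N/T\to\kappa$, the martingale central limit theorem [24] shows that (B1), divided by $\sqrt T$, is asymptotically Gaussian with variance $\|\eta^\phi\|^2$.

In particular, $\hat q-q=O_P(T^{-1/2})$. The flux $\hat q$ is balanced up to $O(1/T)$, so Eq. (3) holds for it up to $O_P(1/T)$. A Taylor expansion and Eq. (7) give $\hat\sigma=\sum_eg_e\hat q_e+O_P(1/T)$. Taking $\phi=g$ proves the Gaussian limit.

The binned $e^{-a_e}$ is the $Q$-average over the bin of its continuous-time counterpart. It therefore converges boundedly and almost everywhere under refinement. Hence $g$, $\sigma$, $h$ and $V$ converge.

### 2. Lower bound for all estimators

We work in continuous time. Let $\zeta$ be bounded with zero mean given $I$, and set $\psi^\epsilon=\psi(1+\epsilon\zeta)$. The derivative of the flux at $\epsilon=0$ is $\delta Q=Q(\zeta+\delta\nu_I/\nu_I)$. It is balanced and obeys $\sum\int t\,\delta Q=0$. Therefore

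$$
\partial_\epsilon\sigma|_{\epsilon=0}=\sum\int\delta Q\,g=\sum\int\delta Q\,\eta=\sum\int Q\,\eta\,\zeta.
$$

The observed trajectory is a function of the first $N+1$ steps. Their score is a stopped martingale, so their Fisher information is

$$
\mathcal F_T(\epsilon)=\Big\langle\sum_{n\le N+1}\frac{\zeta_n^2}{(1+\epsilon\zeta_n)^2}\Big\rangle_\epsilon .
$$

For small $\epsilon$, the ratio $\mathcal F_T/T$ is uniformly bounded. It converges to a continuous function of $\epsilon$ that equals $\|\zeta\|^2$ at zero.

For a smooth prior density $\pi$ that vanishes outside $(-\epsilon_0,\epsilon_0)$ and has finite Fisher information, the van Trees inequality [19] states

$$
\int d\epsilon\,\pi\,\big\langle(\hat s-\sigma^\epsilon)^2\big\rangle_\epsilon\ge\frac{(\int d\epsilon\,\pi\,\partial_\epsilon\sigma)^2}{\int d\epsilon\,\pi\,\mathcal F_T+\int d\epsilon\,(\partial_\epsilon\pi)^2/\pi}.
$$

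Letting $T\to\infty$ and then $\epsilon_0\to0$ bounds the left-hand side of Eq. (10) from below by $(\sum\int Q\eta\zeta)^2/\|\zeta\|^2$. Centered truncations of $\eta$ make this arbitrarily close to $V_{\rm WTD}$.

### 3. An estimator that attains the bound

We combine sample splitting with a variational form of relative entropy [25], which has been used for entropy estimation in Ref. [26]. Let $m=\lfloor T^{9/10}\rfloor$ and $L=\ln\ln T$. Bin the first $m$ steps with width $m^{-1/3}$ up to the cutoff $\ln^2m$. Define $\check a_e$ as $\ln[(n_e+1)/(n_{\tilde e}+1)]$, clipped to $[-L,L]$.

The rest of the trajectory has duration $T'=T(1-o_P(1))$ and empirical event rates $\hat\nu$. From this part, we compute

$$
\hat s=\frac1{T'}\sum_{m<n\le N}\gamma(\check a_{e_n})-D(\hat\nu\|\tilde{\hat\nu}).\tag{B2}
$$

Given the sequence of states, each $n_e$ is binomial. Hence $\langle(n_e-mq_e/\kappa)^2\rangle\le Cmq_e$, uniformly in the bins. For large $T$, clipping makes $|\check a_e-a_e|$ at most $2L$. It is also at most $4L$ times the sum of the relative errors of $n_e+1$ and $n_{\tilde e}+1$. Using the first bound for $mq_e\le1$ and the second otherwise gives $q_e\langle(\check a_e-a_e)^2\rangle\le CL^2/m$.

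There are $O(m^{1/3}\ln^2m)$ bins. Within each bounded bin, the continuous-time function $a$ differs from $a_e$ by $O(m^{-1/3})$. The last bin has weight $e^{-c\ln^2m}$ for some $c>0$. Thus $\|\check a-a\|^2=O_P(T^{-3/5}\ln^3T)$.

Let $\phi=\gamma(\check a)-\gamma(a)$. Both $\check a$ and $a$ are odd under reversal, which implies

$$
\bar\phi=-\sum\int Q\,\big[e^{\check a-a}-1-(\check a-a)\big]=O\big(e^{2L}\|\check a-a\|^2\big)=o_P(T^{-1/2}).
$$

Moreover, $\|\phi\|\to0$ in probability. Applying Eq. (B1) conditionally on the first $m$ steps shows that replacing $\check a$ by $a$ changes (B2) by $o_P(T^{-1/2})$. After linearizing $D(\hat\nu\|\tilde{\hat\nu})$, what remains is the time average of $g$. Its asymptotic variance is $V_{\rm WTD}$.

## Appendix C: Proof of Eq. (14)

Let $x_0=\tanh(A/2)$, so that $\sigma=\kappa f(x_0)$. Define the even function $\phi=F-\beta f$ with $\beta=F'(x_0)/f'(x_0)$. We have

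$$
f''(x)=\frac4{(1-x^2)^2}>0,\qquad\frac{F''(x)}{f''(x)}=\frac{2(1+3x^2)}{1-x^2}.
$$

The ratio increases strictly on $[0,1)$. Hence $\phi''$ changes sign at most once there, from negative to positive. Since $\phi'(0)=\phi'(x_0)=0$, the change occurs in $(0,x_0)$. It follows that $\phi$ decreases from $\phi(0)=0$ on $[0,x_0]$ and is convex and increasing on $[x_0,1)$.

Let $\phi_c$ equal $\phi(x_0)$ for $|x|\le x_0$ and $\phi$ elsewhere. This function is convex, and $0\le\phi-\phi_c\le-\phi(x_0)$. Using $\sum_IS_I=\kappa$, we find

$$
X-\beta\sigma=[\![\phi_c]\!]+[\![\phi-\phi_c]\!]\ \ge\ 0+\kappa\,\phi(x_0)=\kappa F(x_0)-\beta\sigma.
$$

Thus $X\ge\kappa F(x_0)=4\kappa\sinh^2(A/2)$. The second inequality in Eq. (14) is equivalent to $\sinh A\ge A$.

## Appendix D: Proof of Result 3

### 1. Duality

Fix $\mu>0$ and consider

$$
\mathcal L=z-\lambda[s+D(\mu\|\tilde\mu)]+\sum_I\mu_I(1+u_I+v_I)+\sum_e\Big(r_e\ln\frac{r_e}{\alpha_e}-r_e\Big)+\lambda D(r\|\tilde r)
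$$

on the convex set of fluxes for which it is finite. The supremum over $u$ and $v$ forces the departure and arrival rates of $r$ to equal $\mu$. The supremum over $\lambda$ then enforces $\Sigma(r)\le s$, and the one over $z$ produces $\mathcal J(r)$.

The function $\mathcal L$ is concave in the multipliers, because $\ln p_e(z)$ is convex. In $r$, it is convex and lower semicontinuous, with compact sublevel sets. In continuous time, this holds in the weak topology of $L^1$, since bounded relative entropy implies uniform integrability. Under these conditions, the minimax theorem [27, Chap. 6] allows us to exchange infimum and supremum.

The minimization over $r$ separates into pairs $\{e,\tilde e\}$. Stationarity requires $r_e=\alpha_ee^{-\lambda\gamma(y_e)}$ with $y_e=\ln(r_e/\tilde r_e)$. Dividing by the same equation for $\tilde e$ gives Eq. (21), whose left-hand side is an increasing bijection of $\mathbb R$. Since $\sum_er_e\gamma(y_e)=D(r\|\tilde r)$, the last two terms of $\mathcal L$ add up to $-\sum_er_e$. Minimizing over $\mu$ proves Eq. (20).

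### 2. Fluxes on the boundary

The contraction principle does not apply directly, because $\Sigma$ is discontinuous where fluxes vanish. For a balanced $r$, let $U=\{I:\mu_I>0\}$ and $U_0=U\cap\tilde U$, and define

$$
\Sigma_0(r)=\sum_{e:\,J\in U_0}r_e\ln\frac{r_e/\mu_J}{r_{\tilde e}/\mu_{\tilde J}}.
$$

If all $\mu_I$ are positive, balance gives $\Sigma_0=\Sigma$.

**Lemma 1.** For a fixed binning, if $r^n\to r$, $\Sigma(r^n)\le s$ and $r$ is balanced, then $\Sigma_0(r)\le s$.

*Proof.* Set $p^n_e=r^n_e/\mu^n_I$, or zero if $\mu_I^n=0$, and pass to a subsequence with $p^n\to p^*$. The sum $\sum_er^n_e\ln p_e^n$ converges to $\sum_er_e\ln(r_e/\mu_J)$, by continuity and balance. The terms $-r_e^n\ln p^n_{\tilde e}$ are nonnegative and lower semicontinuous. Therefore

$$
s\ge\sum_J\ \sum_{e\text{ into }J}r_e\ln\frac{r_e/\mu_J}{p^*_{\tilde e}}.
$$

For fixed $J$, the $p^*_{\tilde e}$ add up to at most one, so each inner sum is nonnegative. The terms with $J\in U_0$ add up to $\Sigma_0(r)$. ∎

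**Lemma 2.** Let $s>0$, $\Sigma_0(r)\le s$ and $\mathcal J(r)<\infty$, for a binning or in continuous time. For every $\delta>0$, there is a strictly positive balanced flux $r''$ with $\Sigma(r'')<s$ and $\mathcal J(r'')\le\mathcal J(r)+\delta$.

*Proof.* If $r_e>0$ and $J\in U_0$, finiteness of $\Sigma_0$ implies $r_{\tilde e}>0$ and hence $I\in U_0$. No flux enters $U_0$ from outside, and by balance none leaves it. Thus $r=r^0+r^1$, with balanced parts supported on $U_0$ and $U\setminus U_0$. The fluxes $r^0$, $r^1$ and $\tilde r^1$ visit disjoint sets of states, and $\Sigma(r^0)=\Sigma_0(r)$.

If $r=0$, set $r'=0$. Otherwise, choose $c>0$ such that $r^{\rm s}=c(r+\tilde r)/2$ satisfies $\sum_er_e^{\rm s}\bar t_e=1$. The supremum in Eq. (18) is then attained at $z=0$, and $\mathcal J(r^{\rm s})$ is finite by the second admissibility condition. Set $r'=(1-\epsilon)r+\epsilon r^{\rm s}$.

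The part of $r'$ built from $r^1$ and $\tilde r^1$ contributes equally to the two divergences in Eq. (3), so it adds nothing to $\Sigma$. The remaining part is $M(r^0)^\theta$, with $M=1-\epsilon+\epsilon c$ and $\theta=(1-\epsilon)/M$. Equation (6), applied to $r^0$, gives

$$
\Sigma(r')\le M\theta^2\,\Sigma(r^0)\le(1-\epsilon)s<s.
$$

Finally, mix $r'$ with a small weight $\epsilon'$ of the multiple of $q+\tilde q$ that has unit duration. The result $r''$ is strictly positive. Joint convexity gives $D(r''\|\tilde r'')\le D(r'\|\tilde r')$. Since $\mu'$ has a reversal-symmetric support, $D(\mu''\|\tilde\mu'')\to D(\mu'\|\tilde\mu')$ as $\epsilon'\to0$. Hence $\Sigma(r'')<s$ for small $\epsilon'$. Convexity of $\mathcal J$ gives the bound on $\mathcal J(r'')$ for small $\epsilon$ and $\epsilon'$. ∎

### 3. Decay rate and refinement

By Lemma 2, the infimum in Eq. (19) is unchanged if the constraint is relaxed to $\Sigma_0(r)\le s$, or tightened to $r>0$ and $\Sigma(r)<s$. By Lemma 1, the relaxed set contains every balanced point in the closure of $\{\Sigma\le s\}$. The tightened set lies in the interior of $\{\Sigma\le s\}$. The upper and lower large deviation bounds for $\hat q$ therefore coincide, which proves the stated decay rate.

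Now label the binnings of a refinement by $n$. The log-sum inequality gives $\mathcal I_n\le\mathcal I_{n+1}\le\mathcal I$, where $\mathcal I$ is the continuous-time value. Let $\ell=\lim_n\mathcal I_n(s)$, and choose feasible fluxes $r^n$ with $\mathcal J_n(r^n)\le\ell+1/n$. Their total mass is bounded, since $\mathcal J_1$ has compact sublevel sets.

Lift each $r^n$ to continuous time as $\psi_{I\to J}(t)\,r_e^n/p_e$. These lifts have bounded relative entropy with respect to $\psi$, so a subsequence converges weakly in $L^1$ to a balanced flux $r$. For each fixed binning $k$, lower semicontinuity and Lemma 1 show that the binned version of $r$ satisfies $\mathcal J_k\le\ell$ and $\Sigma_0\le s$.

Relative entropies converge under refinement. Letting $k\to\infty$ at fixed $z$ and then maximizing over $z$ gives $\mathcal J(r)\le\ell$. In the same way, $\Sigma_0(r)\le s$. Lemma 2 now implies $\mathcal I(s)\le\ell$, which completes the proof.
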